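\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sd}{sd}
\def\hvec{{\mathfrak h}}
\def\hpol{{\mathfrak h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign Changes and Barycentric Subdivisions]
{Sign Changes and $h$-Vectors of Barycentric Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker proved that the barycentric subdivision of a Boolean
cell complex with non-negative $h$-vector has an $h$-polynomial with only
real zeros. We give a short proof from first principles. It rests on the
intermediate value theorem and on the fact that a sequence whose
differences change sign at most once is, up to sign, unimodal.

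The same argument decides when the zeros are simple. They are simple, as
stated by Brenti and Welker, except when the complex has odd dimension and
$h$-vector $(1,0,\ldots,0,1)$. In that case $-1$ is a double zero.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the theorem of Brenti and Welker
\cite[Theorem 3.1]{BW} on the zeros of the $h$-polynomial of a barycentric
subdivision. This polynomial is a linear combination of certain polynomials
$P_{d,0},\ldots,P_{d,d}$, with the $h$-numbers of the original complex as
coefficients. Earlier proofs compare the zeros of the $P_{d,j}$ by means of
the theory of interlacing polynomials. We instead fix a negative number $t$
and count the sign changes of $P_{d,0}(t),\ldots,P_{d,d}(t)$ as $j$ varies.
There is at most one, and the theorem follows quickly from this. We also
find that the assertion of \cite{BW} that all zeros are simple fails for
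one $h$-vector in each odd dimension, and we prove it in all other cases.

We begin with the definitions. A finite regular CW-complex $\Delta$ is
regarded as the partially ordered set of its faces, including the empty
face. It is a Boolean cell complex if every interval $[\emptyset,F]$ is a
Boolean lattice, as is the case for simplicial complexes. Let
$\dim(\Delta)=d-1\geq 0$ and let $f_{k-1}^\Delta$ be the number of faces of
dimension $k-1$. The $h$-vector $\hvec^\Delta=(h_0^\Delta,\ldots,h_d^\Delta)$
is the integer vector defined by
\begin{equation}\label{hdef}
H^\Delta(t):=\sum_{j=0}^d h_j^\Delta t^j
=\sum_{k=0}^d f_{k-1}^\Delta\, t^k(1-t)^{d-k}.
\end{equation}
In particular $h_0^\Delta=1$. The $h$-polynomial, in the convention of
\cite{BW}, is $\hpol^\Delta(t)=t^dH^\Delta(1/t)$. The barycentric
subdivision $\sd(\Delta)$ is the $(d-1)$-dimensional simplicial complex
whose faces are the flags $F_1<\cdots<F_k$ of non-empty faces of $\Delta$.

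Section \ref{h-section} derives the known formulas that we need. Section
\ref{main-section} contains the proof of the theorem, followed by a
comparison with earlier proofs. We write $[n]=\{1,\ldots,n\}$ and
$0^0=1$.

\section{The $h$-Polynomial of a Barycentric Subdivision}
\label{h-section}

For $0\leq j\leq d$ set
$$
P_{d,j}(t)=(1-t)^{d+1}\sum_{r\geq 0} r^j(r+1)^{d-j}\,t^r ,
\qquad A_d(t)=P_{d,0}(t).
$$
Then $P_{0,0}=1$ and $A_d(0)=1$. The $A_d$ are the Eulerian polynomials
\cite[\S 1.4]{St}, and the $P_{d,j}$ are the restricted Eulerian
polynomials of \cite{NPT}. The next formula is \cite[(3.5)]{BW}. We include
a proof by the standard count of multichains, see \cite[\S 3.12]{St}.

\begin{lemma}\label{formula}
Let $\Delta$ be a $(d-1)$-dimensional Boolean cell complex. Then
$$H^{\sd(\Delta)}(t)=\sum_{j=0}^d h_j^\Delta\,P_{d,j}(t).$$
\end{lemma}

\begin{proof}
Let $N(r)$ be the number of sequences $F_1\leq\cdots\leq F_r$ of possibly
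empty faces of $\Delta$, with $N(0)=1$. If $F_r$ is a given face with $k$
vertices, the sequence is determined by the index at which each vertex
first appears, so there are $r^k$ choices. Hence
$$N(r)=\sum_{k=0}^d f_{k-1}^\Delta\, r^k
=\sum_{j=0}^d h_j^\Delta\, r^j(r+1)^{d-j},$$
where the second equality is \eqref{hdef} at $t=r/(r+1)$.

If instead the distinct non-empty terms form a given flag of $k$ faces, the
sequence is determined by the $k$-subset of $[r]$ at which these faces
first appear. Hence $N(r)=\sum_k f_{k-1}^{\sd(\Delta)}\binom rk$. Since
$\sum_r\binom rk t^r=t^k/(1-t)^{k+1}$, we get
$(1-t)^{d+1}\sum_r N(r)t^r=H^{\sd(\Delta)}(t)$.
\end{proof}

The following properties are also known, see \cite[\S 4]{Br1} and
\cite[\S 4]{At1}.

\begin{lemma}\label{basic}
Let $d\geq 1$. Then:
\begin{itemize}
\item[(i)] $P_{d,j+1}-P_{d,j}=(t-1)P_{d-1,j}$ for $0\leq j<d$.
\item[(ii)] $P_{d,d}=tP_{d,0}$.
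\item[(iii)] $A_d=P_{d-1,0}+\cdots+P_{d-1,d-1}$.
\item[(iv)] The $P_{d,j}$ are polynomials with non-negative integer
coefficients, of degree less than $d$ if $j<d$, and $A_d$ is monic of
degree $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) comes from $r-(r+1)=-1$, and (ii) from the shift $r\mapsto r+1$.
Summing (i) over $j$ and using (ii) gives (iii). By (i) and (iii),
\begin{equation}\label{recursion}
P_{d,j}=t\sum_{i=0}^{j-1}P_{d-1,i}+\sum_{i=j}^{d-1}P_{d-1,i},
\end{equation}
and (iv) follows by induction from \eqref{recursion} and (ii).
\end{proof}

\begin{example}
For $d=2$ the polynomials are $1+t$, $2t$, $t+t^2$. For $d=2,3,4$ the
values $P_{d,0}(-1),\ldots,P_{d,d}(-1)$ are
$$(0,-2,0),\qquad (-2,-2,2,2),\qquad (0,4,8,4,0).$$
Each of these sequences changes sign at most once, and when its two ends
vanish, its other terms have a common sign. Lemma \ref{signs} explains
this pattern.
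\end{example}

\section{Main Result}
\label{main-section}

A sequence $(a_0,\ldots,a_d)$ is unimodal if it weakly increases up to some
index and weakly decreases from there on. It is log-concave if
$a_i^2\geq a_{i-1}a_{i+1}$ for $0<i<d$.

\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional Boolean cell complex with
$h_j^\Delta\geq 0$ for $0\leq j\leq d$. Then all zeros of
$\hpol^{\sd(\Delta)}(t)$ are real. They are simple unless $d$ is even and
$\hvec^\Delta=(1,0,\ldots,0,1)$, in which case $-1$ is a double zero and
the other zeros are simple. The sequence $\hvec^{\sd(\Delta)}$ is
log-concave and unimodal.
\end{theorem}

The proof needs two lemmas. We say that a real sequence changes sign at
most once if it has no subsequence with signs $+,-,+$ or $-,+,-$.
Equivalently, the sequence or its negative consists of a block of
non-negative terms followed by a block of non-positive terms, where a block
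may be empty.

\begin{lemma}\label{signs}
Fix a real number $t<0$.
\begin{itemize}
\item[(i)] For $d\geq 0$ the sequence $P_{d,0}(t),\ldots,P_{d,d}(t)$
changes sign at most once.
\item[(ii)] If $d\geq 2$ and $A_d(t)=0\neq A_{d-1}(t)$, then
$P_{d,j}(t)A_{d-1}(t)<0$ for $0<j<d$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By Lemma
\ref{basic} (i) and the induction hypothesis, the consecutive differences
of our sequence change sign at most once. So for a suitable
$\varepsilon=\pm1$ the numbers $x_j=\varepsilon P_{d,j}(t)$ form a unimodal
sequence. In particular,
\begin{equation}\label{min}
x_b\geq\min(x_a,x_c)\qquad\mbox{for } a\leq b\leq c .
\end{equation}
This excludes the signs $+,-,+$. The signs $-,+,-$ would force $x_0<0$ and
$x_d<0$ by unimodality, which is impossible because $x_d=tx_0$. This proves
(i).

In the situation of (ii) we have $x_0=x_d=0$, so all $x_j\geq 0$ by
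\eqref{min}. By Lemma \ref{basic} (i) and (ii), the numbers
$$x_1=\varepsilon(t-1)A_{d-1}(t)\qquad\mbox{and}\qquad
x_{d-1}=-\varepsilon(t-1)\,t\,A_{d-1}(t)$$
are non-zero, hence positive. By \eqref{min} again, $x_j>0$ for $0<j<d$.
So these $P_{d,j}(t)$ all have the sign of $P_{d,1}(t)=(t-1)A_{d-1}(t)$.
\end{proof}

\begin{lemma}\label{alternate}
For $d\geq 1$ the polynomial $A_d$ has $d-1$ distinct negative zeros
$\rho_1>\cdots>\rho_{d-1}$, and
$$(-1)^kP_{d,j}(\rho_k)>0\qquad\mbox{for all } j,k\in[d-1].$$
\end{lemma}

\begin{proof}
For $d=1$ there is nothing to prove. Assume the assertion for $d$, and set
$\rho_0=0$ and $\rho_d=-\infty$. For $k\in[d-1]$ both $P_{d,0}$ and
$P_{d,d}$ vanish at $\rho_k$, so $A_{d+1}=\sum_jP_{d,j}$ has sign $(-1)^k$
there. It is also positive at $0$ and, being monic of degree $d$, has sign
$(-1)^d$ near $-\infty$. Hence $A_{d+1}$ has a zero
$\sigma_k\in(\rho_k,\rho_{k-1})$ for each $k\in[d]$.

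On this interval $A_d(t)=(t-\rho_1)\cdots(t-\rho_{d-1})$ has sign
$(-1)^{k-1}$. By Lemma \ref{signs} (ii), $P_{d+1,j}(\sigma_k)$ has sign
$(-1)^k$ for all $j\in[d]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $h_j=h_j^\Delta$ and $H=H^{\sd(\Delta)}=\sum_jh_jP_{d,j}$. Since
$h_0=1$, Lemma \ref{basic} shows that $H$ has non-negative coefficients,
constant term $1$, and degree $d-1$ or $d$. The zeros of
$\hpol^{\sd(\Delta)}$ are therefore the reciprocals of the zeros of $H$,
together with a simple zero at $0$ if $\deg H=d-1$. So it is enough to
consider $H$.

Suppose that $h_j>0$ for some $j\in[d-1]$. By Lemma \ref{alternate}, $H$
alternates strictly in sign at the points $\rho_0=0,\rho_1,\ldots,\rho_{d-1}$.
Each of the $d-1$ intervals between them contains an odd number of zeros,
counted with multiplicity. As $\deg H\leq d$, each contains exactly one.
The remaining zero, if there is one, is then real and lies outside these
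intervals. Thus all zeros are real and simple.

Otherwise $H=(1+h_dt)A_d$. By Lemma \ref{alternate} its zeros are real, and
they are simple unless $h_d>0$ and $A_d(-1/h_d)=0$, in which case exactly
one zero is double. It remains to see when this happens. A rational zero of
the monic integer polynomial $A_d$ is an integer, so we must have $h_d=1$.
By the classical symmetry $t^{d-1}A_d(1/t)=A_d(t)$ of the Eulerian
polynomials, $\rho\mapsto1/\rho$ is an involution on the $d-1$ zeros of
$A_d$. Its only possible fixed point is $-1$. Hence $A_d(-1)=0$ if and only
if $d$ is even.

Finally, $H$ is a product of factors $1+ct$ with $c>0$. Its coefficients
are positive up to its degree and log-concave by Newton's inequalities,
hence unimodal.
\end{proof}

\begin{remark}
The argument applies to $\sum_jh_jP_{d,j}$ for every non-zero vector
$(h_0,\ldots,h_d)$ of non-negative real numbers, which is the setting of
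\cite[Remark 3.3]{BW}. If $h_0=0$, take $\rho_0=1$ in place of $\rho_0=0$.
All zeros are real, and a multiple zero occurs exactly when
$h_1=\cdots=h_{d-1}=0$ and $h_0+h_dt$ vanishes at a zero of $A_d$.
\end{remark}

The exceptional case of Theorem \ref{main} does occur.

\begin{example}\label{exception}
Glue two $(d-1)$-simplices along their boundaries. The result is a Boolean
cell complex $\Delta$ with $H^\Delta(t)=1+t^d$. For $d=2$ it consists of
two vertices joined by two edges. Then $\sd(\Delta)$ is a $4$-cycle and
$\hpol^{\sd(\Delta)}(t)=(1+t)^2$. So the claims of simplicity in
\cite[Theorem 3.1]{BW} and in \cite[Theorem 4.2]{Br1}, from which it is
derived, cannot hold without an exception.
\end{example}

For simplicial complexes the statement of \cite{BW} needs no change.

\begin{corollary}
If $\Delta$ is a simplicial complex with non-negative $h$-vector, then all
zeros of $\hpol^{\sd(\Delta)}(t)$ are real and simple.
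\end{corollary}

\begin{proof}
In the exceptional case $d\geq 2$ and $h_1^\Delta=f_0^\Delta-d=0$. But a
$(d-1)$-dimensional simplicial complex with $d$ vertices is a simplex, and
then $h_d^\Delta=0$.
\end{proof}

We now relate the proof to earlier work. Brenti and Welker reach Lemma
\ref{formula} through descent statistics of permutations and signed
permutations. They then apply Br\"and\'en's theorem \cite[Theorem 4.2]{Br1},
which carries the analytic part of their proof. Br\"and\'en uses a
differential recursion to build a chain of interlacing polynomials, and
lemmas on transitivity and on sums of interlacing polynomials to conclude.
The idea of separating the zeros by those of $A_d$ is already in his
theorem.

The shortest earlier proof known to us starts from \eqref{recursion}, see
\cite[Example 8.1]{Br2} and the account in \cite[\S 1]{At2}. It was
extended to uniform triangulations by Athanasiadis \cite{At1}. Its main
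step is the theorem that recursions of this form preserve sequences of
pairwise interlacing polynomials \cite[Corollary 8.7]{Br2}. Savage and
Visontai \cite[Theorem 2.3]{SV} prove this theorem, in the language of
compatible polynomials, from a criterion of Chudnovsky and Seymour
\cite{CS}. That approach applies to many other recursions, but it gives
weak interlacing and so leaves the multiplicities of the zeros undecided.

In the proof above, these tools are replaced by Lemma \ref{signs}, a
statement about finite sequences of real numbers. The zeros of $P_{d,j}$
for $0<j<d$ never have to be compared with each other, and reality and
simplicity are obtained together. Even the theorem of Frobenius \cite{Fr}
that $A_d$ has real and simple zeros is not assumed, since it is part of
Lemma \ref{alternate}.

\begin{remark}
We have not found Lemma \ref{signs}, or its use for this theorem, in the
literature. It does have a classical continuous counterpart. The polynomial
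$$
\sum_{j=0}^d\binom dj(1-x)^jx^{d-j}P_{d,j}(t)
=(1-t)^{d+1}\sum_{r\geq0}(r+x)^dt^r
$$
in $x$ is, up to normalization, a piece of an exponential Euler spline
\cite{Sch}. For $t<0$ its zeros in the unit interval can be counted with
Rolle's theorem. Lemma \ref{signs} (i) is a discrete version of that
argument, applied to the coefficients $P_{d,j}(t)$.
\end{remark}

\end{document}
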